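\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,mathrsfs,enumerate}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\R^n_+}
\newcommand{\PV}{\mathrm{P.V.}}
\newcommand{\dd}{\mathop{}\!d}
\newcommand{\Anorm}[1]{\|#1\|_{\mathscr A_s(\R^n)}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[The antisymmetric Harnack inequality for measurable kernels]{On the Harnack inequality for antisymmetric solutions\\ of nonlocal equations with measurable kernels}
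\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Harnack inequality for $u/x_1$, where $u$ is an antisymmetric solution, non-negative in a halfspace, of a nonlocal equation in non-divergence form with a merely measurable kernel. The constant remains bounded as the order tends to two, and the zero-th order coefficient may blow up on the plane of symmetry. Among kernels with a doubling property, our hypothesis is necessary as well as sufficient. The Dini condition that we impose on the coefficient is also sharp.

For bounded solutions we show that $u/x_1$ is H\"older continuous up to the plane, assuming only uniform ellipticity and the sign condition behind the antisymmetric maximum principle. Finally, we find the optimal growth of the Harnack constant with the size of a bounded coefficient.
\end{abstract}

\maketitle

\section{Introduction and main results}

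The method of moving planes compares a solution with its reflection, and the difference of the two is antisymmetric. To turn a symmetry theorem into a stability estimate, one needs a Harnack inequality for this difference. The usual nonlocal Harnack inequality does not apply, because it requires a sign in the whole space.

Dipierro, Thompson and Valdinoci~\cite{DTV} showed that, for the fractional Laplacian with a bounded zero-th order coefficient, a sign in one halfspace is enough, provided that the solution is divided by the distance to the plane. We extend their theorem to anisotropic kernels with no regularity in the space variable, and to singular coefficients. We then show that both extensions are sharp.

\subsection{Background}
Antisymmetric maximum principles are available for a wide class of anisotropic kernels, see Jarohs and Weth~\cite{JW}. The corresponding Harnack inequality was obtained for $s$-harmonic functions in a ball in~\cite{CDPPV}, and with zero-th order terms in general domains in~\cite{DTV}. Dipierro, Kwa\'snicki, Thompson and Valdinoci~\cite{DKTV} later used Bochner's relation to reduce it to an interior Harnack inequality in dimension $n+2$. In this way they treated translation invariant operators with differentiable radial kernels and bounded coefficients. Their kernels need not be of stable type, so their theorem and ours do not contain one another.

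On antisymmetric functions, a nonlocal operator acts as an operator in a halfspace with a killing term and a kernel that degenerates at the boundary. Symmetric operators of this kind were studied by Kim, Song and Vondra\v cek~\cite{KSV}, and in $C^{1,1}$ sets in~\cite{CKSV}. These authors discovered that the boundary Harnack principle can fail, and they found the threshold for kernels comparable to explicit models. The paper~\cite{KSV} uses Dirichlet forms. It assumes invariance under dilations and horizontal translations and, for $s\ge1/2$, H\"older regularity of the kernel on the diagonal. Our operators are not self-adjoint and have none of these properties.

For second order equations in non-divergence form with measurable coefficients, the boundary Harnack inequality is due to Bauman~\cite{Bau}, and the H\"older continuity of $u/x_1$ to Krylov~\cite{Kry}. The analogue of Krylov's theorem for the nonlocal Dirichlet problem is false for rough kernels, as shown by Ros-Oton and Serra~\cite{RS16}. We will see that it is true at a plane of antisymmetry.

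\subsection{Main results}
We write $x=(x_1,x')$, $x_*=(-x_1,x')$, $\bar x=(0,x')$, $\Rp=\{x_1>0\}$ and $A^+=A\cap\Rp$. A function is \emph{antisymmetric} if $u(x_*)=-u(x)$. Fix $s_0\in(0,1)$, $s\in[s_0,1)$ and $\Lambda\ge1$. We consider
\[
Lu(x)=\PV\int_{\R^n}\big(u(x)-u(y)\big)K(x,y-x)\dd y,\qquad x\in\Rp,
\]
where $K$ is a Borel function such that
\begin{equation}\tag{K1}\label{K1}
\frac{\Lambda^{-1}(1-s)}{|z|^{n+2s}}\le K(x,z)=K(x,-z)\le\frac{\Lambda(1-s)}{|z|^{n+2s}}.
\end{equation}
For antisymmetric $u$ this becomes
\begin{equation}\label{eq:L}
Lu(x)=\PV\int_{\Rp}\big(u(x)-u(y)\big)J(x,y)\dd y+\kappa(x)u(x),
\end{equation}
with
\[
J(x,y):=K(x,y-x)-K(x,y_*-x),\qquad \kappa(x):=2\int_{\Rp}K(x,y_*-x)\dd y .
\]
As in~\cite{DTV}, we take~\eqref{eq:L} as the definition of $L$. It involves only the values of $u$ in $\Rp$. We always assume~\eqref{K1} and the usual hypothesis of antisymmetric maximum principles,
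\begin{equation}\tag{K2}\label{K2}
J\ge0\quad\text{in }\Rp\times\Rp .
\end{equation}

Two further conditions will appear. The first is a doubling property. For all $x,\tilde x\in\Rp$ with $x_1/2\le\tilde x_1\le2x_1$,
\begin{equation}\tag{K3}\label{K3}
\Lambda^{-1}J(x,y)\le J(\tilde x,y)\le\Lambda J(x,y)\quad\text{for a.e. $y\in\Rp$ with }|x-y|\ge2|x-\tilde x|.
\end{equation}
The second controls $J$ as $x$ approaches the plane. There is $\gamma\in(0,s_0]$ such that, for all $x\in\Rp$ and $t\in(0,x_1)$,
\begin{equation}\tag{K4}\label{K4}
J\big((t,x'),y\big)\le\Lambda\Big(\frac t{x_1}\Big)^{1-2s+\gamma}J(x,y)\quad\text{for a.e. $y\in\Rp$ with }|x-y|\ge2x_1 .
\end{equation}

We set
\[
j(x,y):=\min\big\{J(x,y),(1-s)x_1^{-n-2s}\big\},\qquad \|u\|_K:=\int_{\Rp}|u(y)|\,j(e_1,y)\dd y.
\]
A \emph{Dini modulus} is a continuous non-decreasing function $\omega:(0,\infty)\to(0,\infty)$ with $\int_0^1\omega(t)\dd t/t<\infty$. Our main result is the following.

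\begin{thm}\label{thm:main}
Assume \eqref{K1}--\eqref{K4}. Let $\tilde\Omega\Subset\Omega$ be bounded domains, symmetric with respect to $\{x_1=0\}$, and let
\begin{equation}\label{eq:c}
|c(x)|\le\omega(x_1)\,x_1^{-2s}
\end{equation}
for a Dini modulus $\omega$. Suppose that $u$ is antisymmetric, continuous in $\Omega$ and non-negative in $\Rp$, that $\|u\|_K<\infty$, and that
\[
Lu+cu=0\qquad\text{in }\Omega^+ .
\]

Then
\begin{equation}\label{eq:H}
\sup_{\tilde\Omega^+}\frac{u(x)}{x_1}\le C\inf_{\tilde\Omega^+}\frac{u(x)}{x_1},
\end{equation}
where $C$ depends only on $n$, $s_0$, $\Lambda$, $\gamma$, $\omega$, $\Omega$ and $\tilde\Omega$. Both sides are comparable to $\|u\|_K$, with constants that may also depend on $s$.
\end{thm}

Equations are understood in the viscosity sense, in the form suited to discontinuous coefficients.

\begin{defn}\label{def:visc}
Let $D\subset\Rp$ be open. Let $u$ be continuous in $D$, with $uJ(x,\cdot)$ integrable away from $x$ for every $x\in D$. We write $Lu\le f$ in $D$ if the following holds. Whenever $N\Subset D$ is a ball, $\varphi\in C^2(\overline N)$, $\varphi\ge u$ in $N$ and $\varphi(x^0)=u(x^0)$ at some $x^0\in N$, the function $u_\varphi$ equal to $\varphi$ in $N$ and to $u$ elsewhere satisfies
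\[
\liminf_{x\to x^0}\big(Lu_\varphi(x)-f(x)\big)\le0 .
\]
The value $x=x^0$ is allowed in the lower limit. We write $Lu\ge f$ if $L(-u)\le-f$, and $Lu=f$ if both inequalities hold. The equation $Lu+cu=f$ means $Lu=f-cu$.
\end{defn}

By~\eqref{K2}, pointwise solutions are solutions in this sense. If $K$ and $f$ are continuous, this is the standard notion.

The model reflected kernels are, for $q>0$,
\[
J_q(x,y):=\frac{\min\{x_1,y_1\}\max\{x_1,y_1\}^{q-1}}{|x-y|^{n+2s}\,|x_*-y|^q}.
\]
For the fractional Laplacian, $J$ is comparable to $(1-s)J_2$. Conditions \eqref{K1}--\eqref{K4} then hold, and $\|u\|_K$ is equivalent to the norm
\[
\Anorm u=\int_{\Rp}\frac{y_1|u(y)|}{1+|y|^{n+2s+2}}\dd y
\]
of~\cite{DTV}; see Section~\ref{sec:ex}. Bounded coefficients satisfy~\eqref{eq:c}, so Theorem~\ref{thm:main} contains \cite[Theorem~1.1]{DTV}. It also applies to fully nonlinear equations, see Remark~\ref{rem:isaacs}.

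Neither~\eqref{K4} nor the Dini condition can be relaxed, and this is true for each individual kernel.

\begin{thm}\label{thm:sharp}
Assume \eqref{K1}--\eqref{K3}.
\begin{enumerate}[(i)]
\item Condition~\eqref{K4} holds, for some $\gamma>0$ and possibly a larger $\Lambda$, if and only if there is $C$ with the following property. For every $p\in\{x_1=0\}$ and $r>0$, every bounded antisymmetric $u$ that is continuous in $B_{2r}(p)$, non-negative in $\Rp$ and solves $Lu=0$ in $B_{2r}^+(p)$ satisfies
\begin{equation}\label{eq:SH}
\sup_{B_r^+(p)}\frac{u(x)}{x_1}\le C\inf_{B_r^+(p)}\frac{u(x)}{x_1}.
\end{equation}
\item Assume also~\eqref{K4}. Let $c=\pm\omega(x_1)x_1^{-2s}$, where $\omega>0$ is continuous and non-decreasing and $\int_0^1\omega(t)\dd t/t=\infty$. Let $\Omega=B_2$ and $\tilde\Omega=B_1$. Then \eqref{eq:H} fails, for every $C$, for every solution as in Theorem~\ref{thm:main} that does not vanish identically in $B_1^+$. For the positive sign, such solutions exist.
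\end{enumerate}
\end{thm}

\begin{cor}\label{cor:q}
Let $n\ge2$ and $q>0$. Assume~\eqref{K1} and that $J$ is comparable to $J_q$. This is the case for $K(z)=(|z_1|^q+\dots+|z_n|^q)^{-(n+2s)/q}$. Then~\eqref{eq:SH} holds if and only if $q+2s>2$.
\end{cor}

This threshold agrees with that of~\cite{KSV}. For the particular kernel just displayed, with $s<1/2$ and $q\ge1$, the conclusion can be read off from that paper, subject to its restrictions on the dimension.

Conditions \eqref{K3} and \eqref{K4} serve only to control large values of $u$ far away. For bounded solutions we obtain Krylov's estimate without them.

\begin{thm}\label{thm:kry}
Assume only \eqref{K1} and \eqref{K2}, and let $\gamma\in(0,s_0]$. Suppose that $u$ is bounded, antisymmetric and continuous in $B_1$, and that $Lu=f$ in $B_1^+$ with $|f|\le Mx_1^{1-2s+\gamma}$.

Then there are $\alpha,C>0$, depending only on $n$, $s_0$, $\Lambda$ and $\gamma$, such that
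\[
\|u/x_1\|_{C^\alpha(B_{1/2}^+)}\le C\big(\|u\|_{L^\infty(\R^n)}+M\big).
\]
\end{thm}

The dependence of the constant on $\|c\|_{L^\infty}$ is not specified in \cite[Theorem~1.1]{DTV}. We determine it exactly.

\begin{thm}\label{thm:opt}
In Theorem~\ref{thm:main}, suppose that $J$ is comparable to $J_2$ and that $|c|\le M$, with $M\ge1$. Then
\[
C^{-1}M^{-1}\Anorm u\le\frac{u(x)}{x_1}\le CM^{\frac{n+2}{2s}}\Anorm u\qquad\text{in }\tilde\Omega^+,
\]
with $C$ independent of $u$, $c$ and $M$. For $L=(-\Delta)^s$ both bounds are attained, up to constants, by a single family of solutions. Hence the best constant in~\eqref{eq:H} is of order $M^{(n+2+2s)/(2s)}$ as $M\to\infty$.
\end{thm}

Condition~\eqref{K3} is a standing hypothesis in Theorem~\ref{thm:sharp}. We do not characterise the kernels without this property for which~\eqref{eq:SH} holds.

Following~\cite{DTV}, we deduce Theorem~\ref{thm:main} from an interior and a boundary estimate. Put $\delta:=1/(4\Lambda^2)$, and call $B_r(a)$ a \emph{Whitney ball} if $r\le\delta a_1$. In the next two statements $u$ is antisymmetric, non-negative in $\Rp$, and $\|u\|_K<\infty$.

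\begin{thm}\label{thm:int}
Assume \eqref{K1}--\eqref{K3}. Let $Lu+cu=0$ in a Whitney ball $B_r(a)$, where $|c|\le Ar^{-2s}$. Then
\[
\sup_{B_{r/16}(a)}u\le C\inf_{B_{r/16}(a)}u,
\]
with $C$ depending only on $n$, $s_0$, $\Lambda$ and $A$.
\end{thm}

\begin{thm}\label{thm:bdry}
Assume \eqref{K1}--\eqref{K4} and \eqref{eq:c}. Let $u$ be continuous in $B_4$ and solve $Lu+cu=0$ in $B_4^+$. Then
\[
C^{-1}u(e_1)\le\frac{u(x)}{x_1}\le Cu(e_1)\qquad\text{in }B_{1/8}^+,
\]
with $C$ depending only on $n$, $s_0$, $\Lambda$, $\gamma$ and $\omega$.
\end{thm}

The proofs rest on two consequences of the evenness of $K$ and of~\eqref{K2}. First, convex functions of $x_1$ that vanish on the plane are subsolutions. Second, $J$ automatically decays like $x_1$ on average. The only regularity result that we import is the interior H\"older estimate of Caffarelli and Silvestre~\cite{CS}. The weighted maximum arguments are modelled on~\cite{CS,DTV} and on the Carleson estimate of~\cite{CFMS}. The control of the tail by a bump function comes from~\cite{RS19,DTV}, and the oscillation argument in the appendix from~\cite{Sil}.

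\subsection{Organisation of paper}
Section~\ref{sec:op} contains the basic properties of $L$. Theorems~\ref{thm:int} and~\ref{thm:bdry} are proved in Sections~\ref{sec:int} and~\ref{sec:bdry}. We deduce Theorems~\ref{thm:main} and~\ref{thm:opt} in Section~\ref{sec:main}. Section~\ref{sec:kry} is devoted to Theorem~\ref{thm:kry}, and Section~\ref{sec:sharp} to Theorem~\ref{thm:sharp} and Corollary~\ref{cor:q}. The solutions needed there are constructed in Appendix~\ref{app}.

\section{The operator on antisymmetric functions}\label{sec:op}

Unless stated otherwise, constants depend only on $n$, $s_0$, $\Lambda$, $\gamma$ and $\omega$. After adding $t^\gamma$ to the Dini modulus, we may assume that $\omega(t)\ge t^\gamma$. When there is no zero-th order term we take $\omega(t)=t^\gamma$. Conditions \eqref{K3} and \eqref{K4} are used only where they are mentioned.

For $p\in\{x_1=0\}$ and $r>0$, the change of variables $x\mapsto p+rx$ replaces $K$ by $r^{n+2s}K(p+rx,rz)$. It preserves \eqref{K1}--\eqref{K4}, and it preserves~\eqref{eq:c} if $r\le1$. We denote the rescaled operator by $L$ again.

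Two operations are compatible with Definition~\ref{def:visc}. Adding a function $\psi$ that is $C^2$ in $D$ adds $L\psi$ to the right-hand side. Replacing $u$ by $u\chi_E$, where $E\supset D$, adds $\int_{\Rp\setminus E}u(y)J(x,y)\dd y$.

\begin{lem}\label{lem:kernel}
Let $x\in\Rp$ and $R>0$.
\begin{enumerate}[(i)]
\item If $|y-x|\le\delta x_1$, then $J(x,y)\ge\frac12K(x,y-x)$. Also, $\kappa(x)$ is comparable to $(1-s)x_1^{-2s}$.
\item We have
\[
\int_{\Rp\setminus B_R(x)}y_1J(x,y)\dd y\le Cx_1R^{-2s},\qquad\int_{\Rp\setminus B_R(x)}J(x,y)\dd y\le Cx_1R^{-1-2s}.
\]
\item $Lx_1=0$. Consequently,
\begin{equation}\label{eq:quot}
L(x_1v)(x)=\PV\int_{\Rp}\big(v(x)-v(y)\big)y_1J(x,y)\dd y .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Since $|y_*-x|\ge x_1$, we have
\begin{equation}\label{eq:refl}
K(x,y_*-x)\le\Lambda(1-s)x_1^{-n-2s}.
\end{equation}
The first claim in (i) follows from the choice of $\delta$, and the second from~\eqref{K1}.

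If $R<4x_1$, then (ii) follows from $J\le K$ and $y_1\le5x_1$ in $B_{4x_1}(x)$, once it is known for $R=4x_1$. So let $R\ge4x_1$ and $T>R$. Put $A:=B_T(\bar x)\setminus B_{R/2}(\bar x)$ and $A':=A+x_1e_1$, and abbreviate $K=K(x,y-x)$. Since $A$ is symmetric with respect to the plane,
\[
\int_{A^+}y_1J\dd y=x_1\int_AK\dd y+\int_A(y_1-x_1)K\dd y,\qquad\int_{A^+}J\dd y=\int_A\operatorname{sgn}(y_1)K\dd y.
\]
The annulus $A'$ is centred at $x$. As $K$ is even, the integrals of $(y_1-x_1)K$ and $\operatorname{sgn}(y_1-x_1)K$ over $A'$ vanish.

The symmetric difference of $A$ and $A'$ lies in two shells around $x$, of width $2x_1$ and radii $R/2$ and $T$. The integral of $|y-x|^kK$ over these shells is at most $Cx_1R^{k-1-2s}$ for $k=0,1$. The two signs differ only in the slab $\{0\le y_1\le x_1\}$, and the integral of $K$ over the part of this slab in $A$ is at most $Cx_1R^{-1-2s}$. Finally, $\int_AK\dd y\le CR^{-2s}$. Letting $T\to\infty$ and using $J\ge0$, we obtain (ii).

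For (iii), restrict the integrals defining $Lx_1$ and $\kappa$ to $B_T^+(\bar x)$. The result equals $\PV\int_{B_T(\bar x)}(x_1-y_1)K\dd y$. Comparing with the ball $B_T(x)$ as above, we see that this is $O(x_1T^{-2s})$, so $Lx_1=0$. Subtracting $v(x)Lx_1$ from $L(x_1v)(x)$ gives~\eqref{eq:quot}.
\end{proof}

Under~\eqref{K3}, for any $x,\tilde x\in\Rp$,
\begin{equation}\label{eq:j}
j(x,\cdot)\text{ and }j(\tilde x,\cdot)\text{ are comparable a.e.,}
\end{equation}
with constants depending also on the two points. It suffices to check this for $|x-\tilde x|\le\delta x_1/4$. If $|x-y|\ge\delta x_1/2$, use~\eqref{K3}. Otherwise both functions are comparable to $(1-s)x_1^{-n-2s}$ by Lemma~\ref{lem:kernel}(i). In particular, $\|u\|_K<\infty$ implies the integrability required in Definition~\ref{def:visc}.

Our barriers near the plane are built from the next two lemmata.

\begin{lem}\label{lem:convex}
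\begin{enumerate}[(i)]
\item Let $h$ be convex on $[0,\infty)$, of class $C^2$ in $(0,\infty)$ and of at most linear growth, with $h(0)=0$. Then
\[
L[h(x_1)]\le-C^{-1}x_1^{2-2s}\min_{[x_1,2x_1]}h''\qquad\text{in }\Rp .
\]
\item If $\eta\in C^2_c(\R^n)$ and $x_1\le1$, then $|L(x_1\eta)|\le C\|\eta\|_{C^2}\,\omega(x_1)x_1^{1-2s}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Write $h(t)=h'(x_1)t-b+R(t)$, where $R\ge0$ and $R(x_1)=0$. Taking $t=0$ shows that $b\ge0$. Since $Lx_1=0$,
\[
L[h(x_1)]=-b\kappa(x)-\int_{\Rp}R(y_1)J(x,y)\dd y .
\]
On $B_{\delta x_1}(x)\cap\{y_1>x_1\}$ we have $J\ge K/2$ and $R(y_1)\ge\frac12(y_1-x_1)^2\min_{[x_1,2x_1]}h''$. The claim follows because $(1-s)\int_{B_\varrho}z_1^2|z|^{-n-2s}\dd z=C(n)\varrho^{2-2s}$.

(ii) Let $\|\eta\|_{C^2}\le1$ and use~\eqref{eq:quot}. In $B_{x_1/2}(x)$ we have
\[
\big(\eta(x)-\eta(y)\big)y_1=-x_1\nabla\eta(x)\cdot(y-x)+O(|y-x|^2).
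\]
By the evenness of $K$ and~\eqref{eq:refl}, this ball contributes at most $Cx_1^{2-2s}$. Outside it, use $|\eta(x)-\eta(y)|\le C|x-y|^s$ and apply Lemma~\ref{lem:kernel}(ii) on dyadic annuli. This gives at most $Cx_1^{1-s}$. Finally, $x_1^{2-2s}\le x_1^{1-s}\le x_1^{1-2s+\gamma}$.
\end{proof}

\begin{lem}\label{lem:strip}
Given $A\ge1$ and $\theta\in(0,1)$, there are $\rho\in(0,1/2)$ and $P\in C^2((0,\infty))$ with $0\le P\le\theta$ such that
\[
L\big(x_1P(x_1)\big)\le0\ \text{ in }\Rp,\qquad L\big(x_1P(x_1)\big)\le-A\omega(x_1)x_1^{1-2s}\ \text{ in }\{0<x_1<\rho\}.
\]
There is also $\psi_0\in C^2(\Rp)$ such that
\begin{equation}\label{eq:psi0}
0\le\psi_0\le Cx_1\ \text{ in }\Rp,\qquad L\psi_0\ge x_1^{1-2s+\gamma}\ \text{ in }\{0<x_1<1\}.
\end{equation}
These objects depend on $K$ only through the structural constants.
\end{lem}

\begin{proof}
Let $\chi:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. Define $h$ by $h(0)=h'(0)=0$ and $h''(t)=C_1A\,\omega(t)\chi(t/\rho)/t$, and let $P(t):=h(t)/t$. For $C_1$ large, the inequalities follow from Lemma~\ref{lem:convex}(i). Moreover $0\le P\le\sup h'\le C_1A\int_0^{3\rho}\omega(t)\dd t/t$, which is at most $\theta$ for small $\rho$.

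For~\eqref{eq:psi0}, take instead $h''(t)=C_1t^{\gamma-1}\chi(t)$ and $\psi_0:=x_1\sup h'-h(x_1)$.
\end{proof}

\begin{lem}[Comparison]\label{lem:comp}
Let $D\subset\Rp$ be bounded and open, and let $b\ge0$. Let $u$ and $\psi$ be continuous on $\overline D$, with $\psi\in C^2(D)$. Suppose that $Lu+bu\le f\le L\psi+b\psi$ in $D$, and that $u\le\psi$ on $\partial D$ and in $\Rp\setminus D$. Then $u\le\psi$ in $D$. The same is true with the inequalities between $u$, $\psi$ and $f$ reversed.
\end{lem}

\begin{proof}
Suppose that $m:=\max_{\overline D}(u-\psi)>0$, attained at $x^0\in D$. Test with $\varphi=\psi+m$ in a small ball $N\ni x^0$ in which $u>\psi$. Then $u_\varphi\le\psi+m$ in $\Rp$, with equality in $N$. So in $N$ we have $Lu_\varphi\ge L\psi+m\kappa$, and hence $Lu_\varphi+bu-f\ge m\kappa$. This contradicts Definition~\ref{def:visc}. For the last statement, change signs.
\end{proof}

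We now recall \cite[Theorem~12.1]{CS}. Let $\mathcal M^+$ and $\mathcal M^-$ be the supremum and the infimum of $\PV\int(w(x+z)-w(x))K(z)\dd z$ over all kernels $K(z)$ satisfying~\eqref{K1}. Let $w$ be bounded in $\R^n$ and continuous in $\overline{B_1}$, with $\mathcal M^+w\ge-C_0$ and $\mathcal M^-w\le C_0$ in $B_1$ in the viscosity sense. Then $\|w\|_{C^\alpha(B_{1/2})}\le C(\sup|w|+C_0)$, where $\alpha,C>0$ depend only on $n$, $s_0$ and $\Lambda$.

\begin{lem}\label{lem:holder}
Let $B_r(a)$ be a Whitney ball and let $Lu=f$ in $B_{2r}(a)$. Then
\[
r^\alpha[u]_{C^\alpha(B_{r/2}(a))}\le C\sup_{B_{2r}(a)}|u|+Cr^{2s}\sup_{x\in B_r(a)}\bigg(|f(x)|+\int_{\Rp\setminus B_{2r}(a)}|u(y)|J(x,y)\dd y\bigg).
\]
\end{lem}

\begin{proof}
Let $w:=u$ in $B_{2r}(a)$ and $w:=0$ in the rest of $\R^n$. For a test function $\varphi$ in a ball $N\subset B_r(a)$, and for $x\in N$,
\begin{multline*}
\PV\int_{\R^n}\big(w_\varphi(x)-w_\varphi(y)\big)K(x,y-x)\dd y\\=Lu_\varphi(x)+\int_{\Rp\setminus B_{2r}(a)}u(y)J(x,y)\dd y-\int_{B_{2r}(a)}u_\varphi(y)K(x,y_*-x)\dd y .
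\end{multline*}
By~\eqref{eq:refl}, the last term is bounded by $Cr^{-2s}\sup_{B_{2r}(a)}|u_\varphi|$, and it suffices to consider arbitrarily small $N$. The left-hand side lies between $-\mathcal M^+w_\varphi(x)$ and $-\mathcal M^-w_\varphi(x)$, and these two functions are continuous in $N$. So $w$ satisfies the two extremal inequalities in $B_r(a)$, and the rescaled theorem gives the claim.
\end{proof}

\section{Interior Harnack inequality and proof of Theorem~\ref{thm:int}}\label{sec:int}

In this section the constants may also depend on $A$.

\subsection{Lower bounds for supersolutions}

\begin{lem}\label{lem:bump}
Let $B_r(a)$ be a Whitney ball. There is $\phi\in C^2(\Rp)$ with $0\le\phi\le1$, $\phi(a)=1$, $\phi=0$ outside $B_r(a)$ and $\phi\ge C^{-1}$ in $B_{r/2}(a)$, such that
\[
L\phi+Ar^{-2s}\phi\le Cr^{-2s}\chi_{B_{r/4}(a)}\qquad\text{in }B_r(a).
\]
\end{lem}

\begin{proof}
Let $\eta(x):=\max\{1-|x-a|^2/r^2,-3\}$ and $F(t):=t_+^m$, with $m\ge3$, and put $\phi:=F(\eta)$. For $x\in B_r(a)$,
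\[
L\phi(x)=F'(\eta(x))\,\PV\!\int_{\Rp}\big(\eta(x)-\eta(y)\big)J(x,y)\dd y+\kappa(x)\phi(x)-\int_{\Rp}R(y)J(x,y)\dd y,
\]
where $R(y):=F(\eta(y))-F(\eta(x))-F'(\eta(x))(\eta(y)-\eta(x))\ge0$. The principal value and $\kappa(x)$ are bounded by $Cr^{-2s}$, by~\eqref{K1} and~\eqref{eq:refl}.

Suppose that $|x-a|\ge r/4$. Let $y=x+z$, where $|z|<r/8$ and $z\cdot(a-x)\ge\frac12|z||a-x|$. Then $\eta(y)-\eta(x)\ge|z|/(8r)$ and $J\ge K/2$. Since $F''$ is increasing, integrating over these $z$ gives $\int RJ\dd y\ge C^{-1}m(m-1)\eta(x)^{m-2}r^{-2s}$. Hence
\[
L\phi(x)+Ar^{-2s}\phi(x)\le r^{-2s}\eta(x)^{m-2}\big(Cm-C^{-1}m(m-1)\big),
\]
with $C$ independent of $m$. This is negative once $m$ is fixed large enough. In $B_{r/4}(a)$ we simply use $R\ge0$.
\end{proof}

\begin{prop}\label{prop:weak}
Let $B_r(a)$ be a Whitney ball. Let $u\ge0$ in $\Rp$ be continuous in $\overline{B_r(a)}$ and satisfy $Lu+Ar^{-2s}u\ge0$ in $B_r(a)$. Then
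\begin{equation}\label{eq:double}
\inf_{B_{r/4}(a)}u\le C\inf_{B_{r/2}(a)}u .
\end{equation}
If \eqref{K3} holds, then also
\begin{equation}\label{eq:tail}
T(x):=\int_{\Rp\setminus B_{2r}(a)}u(y)J(x,y)\dd y\le Cr^{-2s}u(a)\qquad\text{for all }x\in B_r(a).
\end{equation}
\end{prop}

\begin{proof}
Comparing $u$ with $\phi\inf_{B_{r/4}(a)}u$ in $B_r(a)\setminus\overline{B_{r/4}(a)}$ gives~\eqref{eq:double}.

By~\eqref{K3}, we have $\Lambda^{-1}T(a)\le T\le\Lambda T(a)$ in $B_r(a)$. The function $\psi:=t\phi+u\chi_{\Rp\setminus B_{2r}(a)}$ satisfies
\[
L\psi+Ar^{-2s}\psi\le Ctr^{-2s}-\Lambda^{-1}T(a)\qquad\text{in }B_r(a).
\]
The right-hand side vanishes for $t=r^{2s}T(a)/(C\Lambda)$. Lemma~\ref{lem:comp} then gives $u(a)\ge t$, and \eqref{eq:tail} follows.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
By scaling, let $r=1$. If $x\in\overline{B_{1/8}(a)}$, then $B_{1/2}(x)\Subset B_1(a)$ is a Whitney ball and $B_{1/4}(x)\supset B_{1/8}(a)$. Iterating~\eqref{eq:double}, we find $N>0$ such that
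\begin{equation}\label{eq:poly}
\inf_{B_\varrho(x)}u\le C\varrho^{-N}\inf_{B_{1/8}(a)}u\qquad\text{for }0<\varrho\le1/4 .
\end{equation}

Let $x^0$ maximise $u(x)(\frac18-|x-a|)^N$ over $\overline{B_{1/8}(a)}$. We may assume that the maximum is positive, and we put $d:=\frac18-|x^0-a|$. Then $u\le2^Nu(x^0)$ in $B_{d/2}(x^0)$. Apply Lemma~\ref{lem:holder} in $B_{d/4}(x^0)$ with $f=-cu$, and bound the integral term by~\eqref{eq:tail}. This gives
\[
d^\alpha[u]_{C^\alpha(B_{d/8}(x^0))}\le Cu(x^0).
\]
Hence $u\ge u(x^0)/2$ in $B_{\theta d}(x^0)$ for a small constant $\theta>0$. By~\eqref{eq:poly}, we have $u(x^0)d^N\le C\inf_{B_{1/8}(a)}u$, and the theorem follows from the choice of $x^0$.
\end{proof}

\section{Boundary Harnack inequality and proof of Theorem~\ref{thm:bdry}}\label{sec:bdry}

Fix $\eta\in C_c^\infty(B_1)$ with $0\le\eta\le1$ and $\eta=1$ in $B_{1/2}$. On a Whitney ball $B_r(a)$ with $a_1\le4$ we have $\omega(x_1)x_1^{-2s}\le\omega(5)r^{-2s}$. So the results of Section~\ref{sec:int} apply on such balls with $A=\omega(5)$.

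\subsection{The boundary weak Harnack inequality}

Take $P$ and $\rho$ from Lemma~\ref{lem:strip}, with $\theta=1/4$ and $A$ large, and set
\begin{equation}\label{eq:psi1}
\psi_1:=x_1\big(\eta(x)+P(x_1)-\tfrac12\big),\qquad\Sigma:=\overline{B_1}\cap\{x_1\ge\rho\}.
\end{equation}
Then $\psi_1\le x_1$ in $\Rp$, $\psi_1\le0$ in $\Rp\setminus B_1$, and $\psi_1\ge x_1/2$ in $B_{1/2}^+$. By Lemma~\ref{lem:convex}(ii), we can choose $A$ so that
\begin{equation}\label{eq:psi1a}
L\psi_1\le-\omega(x_1)x_1^{1-2s}\qquad\text{in }\{0<x_1<\rho\}.
\end{equation}
Moreover, $L(x_1\eta)$ is non-positive outside $B_1$ and bounded in $\Sigma$. Therefore
\begin{equation}\label{eq:psi1b}
L\psi_1\le C\chi_\Sigma\qquad\text{in }\Rp .
\end{equation}

\begin{prop}\label{prop:hopf}
Let $u$ be antisymmetric, continuous in $B_2$ and non-negative in $\Rp$. Suppose that $Lu+\omega(x_1)x_1^{-2s}u\ge0$ in $B_2^+$. Then, for every $\sigma\in(0,1/2)$,
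\[
\inf_{B_\sigma(e_1)}u\le C_\sigma\inf_{B_{1/2}^+}\frac{u(x)}{x_1}.
\]
\end{prop}

\begin{proof}
Let $\varrho:=\min\{\sigma,\delta\rho/4\}$. If $a,\tilde a\in\Sigma$ and $|a-\tilde a|\le\varrho$, then \eqref{eq:double} gives $\inf_{B_\varrho(a)}u\le C\inf_{B_\varrho(\tilde a)}u$. Since $\Sigma$ is convex and contains $e_1$, it follows that $u\ge m:=C_\sigma^{-1}\inf_{B_\sigma(e_1)}u$ in $\Sigma$.

Let $D:=B_1\cap\{0<x_1<\rho\}$. Then $u\ge m\psi_1$ on $\partial D$ and in $\Rp\setminus D$. By~\eqref{eq:psi1a} and Lemma~\ref{lem:comp}, the same holds in $D$. Hence $u\ge mx_1/2$ in $B_{1/2}^+$.
\end{proof}

\subsection{Boundary local boundedness}

\begin{prop}\label{prop:lip}
Let $u$ be bounded, antisymmetric and continuous in $B_1$. Suppose that, for some $M\ge0$,
\[
Lu\le\omega(x_1)x_1^{-2s}(u_++Mx_1)\qquad\text{in }B_1^+ .
\]
Then $u(x)\le C(\sup_{\Rp}u_++M)\,x_1$ in $B_{1/2}^+$.
\end{prop}

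\begin{proof}
We may assume that $\sup_{\Rp}u_++M\le1$. We do not know in advance that $u/x_1$ is bounded, so we work with $u_\e:=u-\e$ in $\Rp$. By Lemma~\ref{lem:kernel}(i), there is $t_s>0$ such that $\omega(x_1)x_1^{-2s}\le\kappa(x)$ for $x_1<t_s$. Since $Lu_\e=Lu-\e\kappa$, for $0<\e\le t_s$ we get
\[
Lu_\e\le\omega(x_1)x_1^{-2s}\big((u_\e)_++2x_1\big)\qquad\text{in }B_1^+ .
\]
Let $d(x):=\frac34-|x|$ and $S:=\sup_{B_{3/4}^+}d\,(u_\e)_+/x_1$. This number is finite, because $u_\e<0$ near the plane in $\overline{B_{3/4}^+}$. It suffices to prove that $S\le C$ and then let $\e\to0$.

Fix $x\in B_{3/4}^+$ and put $r:=d(x)/8$. If $x_1\ge r/2$, then $d(x)u_\e(x)/x_1\le16$. Otherwise, consider
\[
w(y):=u_\e(\bar x+ry)\chi_{B_2}(y).
\]
In $B_{2r}(\bar x)$ we have $d\ge4r$, so $w\le\min\{1,Sy_1\}$ in $\Rp$. By Lemma~\ref{lem:kernel}(ii), the truncation adds at most $Cy_1$ to the right-hand side in $B_1^+$. Hence
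\[
Lw\le C_1(S+1)\,\omega(y_1)y_1^{1-2s}\qquad\text{in }B_1^+ .
\]

Apply Lemma~\ref{lem:strip} with $\theta=1/16$ and $A$ large, and denote the outcome by $\tilde P$ and $\tilde\rho$. Let
\[
\psi(y):=y_1\Big(\frac1{\tilde\rho}+(S+1)\big(1-\eta(y)+\theta-\tilde P(y_1)\big)\Big),\qquad D:=B_1\cap\{0<y_1<\tilde\rho\}.
\]
By Lemma~\ref{lem:convex}(ii), we can choose $A$ so that $L\psi\ge C_1(S+1)\omega(y_1)y_1^{1-2s}$ in $D$. We have $\psi\ge1\ge w$ where $y_1\ge\tilde\rho$, and $\psi\ge Sy_1\ge w$ outside $B_1$ and on the plane. Lemma~\ref{lem:comp} gives $w\le\psi$. Evaluating at $y=(x_1/r)e_1\in B_{1/2}^+$, we obtain
\[
d(x)\frac{u_\e(x)}{x_1}=\frac{8w(y)}{y_1}\le\frac8{\tilde\rho}+\frac{S+1}2 .
\]
Thus $S\le C+S/2$, as required.
\end{proof}

The next lemma is the only point in the proof of Theorem~\ref{thm:main} where~\eqref{K4} is used.

\begin{lem}\label{lem:loc}
Let $u$ be as in Theorem~\ref{thm:bdry}. If $p\in\{x_1=0\}$ and $B_{4r}(p)\Subset B_4$, then
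\[
\sup_{B_{r/2}^+(p)}\frac{u(x)}{x_1}\le\frac Cr\sup_{B_{4r}^+(p)}u .
\]
\end{lem}

\begin{proof}
Rescale so that $p=0$ and $r=1$. Let $x\in B_1^+$. Use~\eqref{K4} to pass from $x$ to $(1,x')$, and then~\eqref{K3} to pass to $e_1$. This gives
\begin{equation}\label{eq:far}
J(x,y)\le\Lambda^2x_1^{1-2s+\gamma}J(e_1,y)\qquad\text{for a.e. }y\in\Rp\setminus B_4 .
\end{equation}
By~\eqref{eq:tail} on $B_\delta(e_1)$, we have $\int_{\Rp\setminus B_4}u(y)J(e_1,y)\dd y\le Cu(e_1)$. Hence $u\chi_{B_4}$ satisfies the hypothesis of Proposition~\ref{prop:lip} with $M=Cu(e_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bdry}]
The lower bound follows from Proposition~\ref{prop:hopf} with $\sigma=\delta/16$, together with Theorem~\ref{thm:int}.

For the upper bound, let $x\in B_2^+$. The point $(1-t)x+te_1$ has height at least $t$ and at least $\min\{x_1,1\}$. So the segment from $x$ to $e_1$ is covered by a chain of at most $C(1+|\log x_1|)$ balls $B_{\delta a_1/16}(a)$ centred on it. By Theorem~\ref{thm:int}, there is $N>0$ such that
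\begin{equation}\label{eq:chain}
u(x)\le Cx_1^{-N}u(e_1)\qquad\text{in }B_2^+ .
\end{equation}

Let $x^0$ maximise $u(x)(2-|x|)^N$ over $\overline{B_2^+}$. We may assume that the maximum is positive. With $d:=2-|x^0|$, we have $u\le2^Nu(x^0)$ in $B_{d/2}^+(x^0)$. If $x_1^0<d/32$, apply Lemma~\ref{lem:loc} with $p=\bar x^0$ and $r=d/16$. It gives
\[
u(x^0)\le C\,\frac{x_1^0}d\,2^Nu(x^0).
\]
So in every case $x_1^0\ge d/C$, and \eqref{eq:chain} yields $u(x^0)d^N\le Cu(e_1)$. Hence $u\le Cu(e_1)$ in $B_1^+$. We conclude by Lemma~\ref{lem:loc} with $p=0$ and $r=1/4$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:opt}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After a dilation we may assume that $\Omega\subset B_1$. Let $Q$ be the intersection of the closure of $\tilde\Omega$ with $\{x_1\ge0\}$. It is compact. It is also connected, being the image of that closure under $x\mapsto(|x_1|,x')$.

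Each point of $Q$ is the centre of a ball $B$ such that $\sup_{B^+}u/x_1\le C\inf_{B^+}u/x_1$, where $B$ does not depend on $u$. This follows from Theorem~\ref{thm:int} for points off the plane, and from the rescaled Theorem~\ref{thm:bdry} for points on it. Finitely many of these balls cover $Q$. Any two of them are joined by a chain in which consecutive balls overlap inside $\Rp$. This proves~\eqref{eq:H}.

Now fix a Whitney ball $B_{2r}(a)\Subset\tilde\Omega^+$. By~\eqref{eq:j}, $\|u\|_K$ is comparable to $\int_{\Rp}u(y)j(a,y)\dd y$. The part of this integral over $B_{2r}(a)$ is comparable to $u(a)$, by~\eqref{eq:H} and Lemma~\ref{lem:kernel}(i). The remaining part is at most $Cu(a)$, by~\eqref{eq:tail}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Here constants may depend on $s$, on the domains, and on the comparison between $J$ and $J_2$. Let $r_0:=\min\{1,\operatorname{dist}(\tilde\Omega,\partial\Omega)/8\}$ and $r:=r_0M^{-1/(2s)}$. Then $|c|\le r^{-2s}$, so Theorems~\ref{thm:int} and~\ref{thm:bdry} apply at scale $r$ with constants independent of $M$.

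Given $x\in\tilde\Omega^+$, put $a:=x$ if $x_1\ge r/8$, and $a:=\bar x+re_1$ otherwise. In both cases $u(x)/x_1$ is comparable to $u(a)/a_1$, and $a_1\ge r/8$. By Theorem~\ref{thm:int}, $u$ is comparable to $u(a)$ in $B:=B_{\delta r/128}(a)$. Hence
\[
\Anorm u\ge C^{-1}r^na_1u(a)\ge C^{-1}r^{n+2}\frac{u(a)}{a_1}.
\]
On the other hand, $J(a,y)\ge C^{-1}a_1y_1/(1+|y|^{n+2s+2})$. So \eqref{eq:tail} gives
\[
\Anorm u\le\int_By_1u\dd y+\frac C{a_1}\int_{\Rp\setminus B}u(y)J(a,y)\dd y\le Cr^{-2s}\frac{u(a)}{a_1}.
\]
These are the two bounds.

To see that they are optimal, let $F(t):=(1+t^2)^{-(n+2+2s)/2}$. In $\R^{n+2}$ we have $|(-\Delta)^s[F(|X|)]|\le C_0F(|X|)$. This is clear for $|X|\le1$. For $|X|\ge1$, use a second order Taylor expansion on $B_{|X|/2}(X)$ and the integrability of $F(|\cdot|)$ elsewhere.

By Bochner's relation \cite[Theorem~4.3]{DKTV}, the function $(-\Delta)^s[x_1F(|x|)]$ on $\R^n$ equals $x_1$ times $(-\Delta)^s[F(|X|)]$, evaluated at $|X|=|x|$. Fix $p\in\tilde\Omega\cap\{x_1=0\}$, define $r$ by $C_0r^{-2s}=M$, and let
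\[
u(x):=x_1F(|x-p|/r),\qquad c:=-\frac{(-\Delta)^su}u .
\]
Then $|c|\le M$. For large $M$, the norm $\Anorm u$ is comparable to $r^{n+2}$. Over $\tilde\Omega^+$, the supremum of $u/x_1$ is $1$ and its infimum is comparable to $r^{n+2+2s}$.
\end{proof}

\begin{remark}\label{rem:isaacs}
Let $\{K_i\}$ be a countable family of continuous kernels satisfying~\eqref{K1}, whose reflected kernels are uniformly comparable to $(1-s)J_2$. Let $c$ be continuous in $\Omega^+$. Suppose that $u$ is a viscosity solution of an Isaacs equation $\inf_k\sup_lL_{kl}u+cu=0$ built from this family. Partition $\Rp$ into dense Borel sets $E_i$, and let $K(x,\cdot):=K_i(x,\cdot)$ for $x\in E_i$. Each $L_iu_\varphi$ is continuous near the touching point, so $u$ solves $Lu+cu=0$ in the sense of Definition~\ref{def:visc}. Thus Theorem~\ref{thm:main} applies to $u$.
\end{remark}

\section{H\"older continuity of the quotient and proof of Theorem~\ref{thm:kry}}\label{sec:kry}

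For a non-decreasing function $O:(0,\infty)\to[0,1]$, we put
\[
E(r):=\sum_{k\ge1}2^{-2sk}\big(O(2^kr)-O(r)\big).
\]

\begin{lem}\label{lem:iter}
Let $0\le r_1<r_0\le1$, $\theta\in(0,1)$ and $C_0\ge1$. Suppose that
\begin{equation}\label{eq:rec}
O(r/8)\le(1-\theta)O(r)+C_0\big(r^\gamma+E(r)\big)\qquad\text{for }r_1<r\le r_0 .
\end{equation}
Then $O(t)\le Ct^\alpha$ for $t>r_1$, where $\alpha\in(0,\gamma)$ and $C$ depend only on $\theta$, $C_0$, $r_0$, $\gamma$ and $s_0$.
\end{lem}

\begin{proof}
The bound holds for $t\ge r_0/8$ if $C\ge8/r_0$. By induction on the scale, it suffices to prove it at $t=r/8$, with $r_1<r\le r_0$, assuming that it holds on $[r,\infty)$. If $O(r)\le Ct^\alpha$, there is nothing to prove. Otherwise $E(r)\le Cr^\alpha e(\alpha)$, where
\[
e(\alpha):=\sum_{k\ge1}2^{-2s_0k}(2^{k\alpha}-8^{-\alpha})\to0\qquad\text{as }\alpha\to0 .
\]
Then $O(t)\le Cr^\alpha\big(1-\theta+C_0e(\alpha)+C_0/C\big)$. This is at most $Cr^\alpha8^{-\alpha}$ if $\alpha$ is small and $C$ is large.
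\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kry}]
Normalise so that $\|u\|_{L^\infty}+M\le1$. Proposition~\ref{prop:lip}, applied to $\pm u$ in balls of radius $1/4$, gives $|u|\le Cx_1$ in $B_{3/4}^+$. Replace $u$ by $u\chi_{B_{3/4}}$. By Lemma~\ref{lem:kernel}(ii), this changes $f$ by at most $Cx_1$ in $B_{5/8}^+$. After dividing by a constant, $v:=u/x_1$ satisfies $|v|\le1/2$ in $\Rp$, and $|f|\le x_1^{1-2s+\gamma}$ in $B_{5/8}^+$.

Fix $p\in B_{1/2}\cap\{x_1=0\}$, and let $O(r)$ be the oscillation of $v$ in $B_r^+(p)$. We claim that \eqref{eq:rec} holds for $0<r\le1/8$. Put $G:=r^\gamma+E(r)$. We may assume that $G\le O(r)$, since otherwise the claim is trivial.

Let $v_r(x):=v(p+rx)$ and $m:=\inf_{B_1^+}v_r$. Changing the sign of $u$ if necessary, we have $v_r(e_1/4)-m\ge O(r)/2$. Let
\[
w:=x_1(v_r-m)\chi_{B_1},\qquad\text{so that}\quad0\le w\le O(r)\ \text{ in }\Rp.
\]
Since $Lx_1=0$, in $B_{1/2}^+$ we have
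\[
Lw=g:=f_r+\int_{\Rp\setminus B_1}\big(v_r(y)-m\big)y_1J(x,y)\dd y,\qquad\text{where }|f_r|\le r^\gamma x_1^{1-2s+\gamma}.
\]
In $B_{2^k}^+$ we have $O(r)-O(2^kr)\le v_r-m\le O(2^kr)$. Lemma~\ref{lem:kernel}(ii) therefore gives
\[
-C_1Gx_1^{1-2s+\gamma}\le g\le C_1O(r)x_1^{1-2s+\gamma}\qquad\text{in }B_{1/2}^+ .
\]

By Lemma~\ref{lem:holder}, $w\ge O(r)/16$ in a ball around $e_1/4$ whose radius is a structural constant. By~\eqref{eq:psi0}, the function $w+C_1G\psi_0$ is a non-negative supersolution in $B_{1/2}^+$. Proposition~\ref{prop:hopf}, at scale $1/4$, yields $v_r-m\ge\theta O(r)-CG$ in $B_{1/8}^+$. This proves~\eqref{eq:rec}.

By Lemma~\ref{lem:iter}, $v$ has a limit $v(p)$ at $p$, and
\begin{equation}\label{eq:atp}
|v(y)-v(p)|\le C|y-p|^\alpha\qquad\text{for all }y\in\Rp .
\end{equation}
We may take $\alpha$ smaller than the exponent in Lemma~\ref{lem:holder}.

Let $a\in B_{1/2}^+$ and $r:=\delta a_1/2$, and apply Lemma~\ref{lem:holder} to $u-v(\bar a)x_1$ in $B_r(a)$. By~\eqref{eq:atp} and Lemma~\ref{lem:kernel}(ii), the right-hand side there is at most $Ca_1^{1+\alpha}$. Dividing by $x_1$, we get $|v(x)-v(a)|\le C|x-a|^\alpha$ for $|x-a|<r/2$. For $|x-a|\ge r/2$, the same bound follows from~\eqref{eq:atp} with $p=\bar a$.
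\end{proof}

\section{Sharpness and proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

In this section constants may depend on $s$. We write $r_k:=2^{-k}$. We use $\psi_1$, $\rho$ and $\Sigma$ from~\eqref{eq:psi1}, constructed for the modulus $t^{s_0}$.

\subsection{Necessity of the hypotheses}
The next lemma says that the contributions of a source at different scales add up.

\begin{lem}\label{lem:sum}
Let $w$ be antisymmetric, continuous in $B_1$ and non-negative in $\Rp$. Suppose that $Lw\ge f\ge0$ in $B_1^+$. Then
\[
\sup_{B_1^+}\frac{w(x)}{x_1}\ge C^{-1}\sum_{k\ge1}r_k^{2s-1}f_k,\qquad\text{where }f_k:=\inf_{r_k\Sigma}f.
\]
\end{lem}

\begin{proof}
Let $\Psi(x):=\sum_{k=1}^mr_k^{2s}f_k\,\psi_1(x/r_k)$. Estimate~\eqref{eq:psi1b} holds for every rescaled kernel, and the sets $r_k\Sigma$ have bounded overlap. Hence $L\Psi\le Cf$ in $B_1^+$, with $C$ independent of $m$. Since $\Psi\le0$ in $\Rp\setminus B_{1/2}$, Lemma~\ref{lem:comp} in $B_{3/4}^+$ gives $\Psi\le Cw$. In $B_{r_m/2}^+$ we have $\Psi\ge\frac12x_1\sum_{k=1}^mr_k^{2s-1}f_k$. Now let $m\to\infty$.
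\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
If \eqref{K4} holds, then \eqref{eq:SH} is Theorem~\ref{thm:main} for the rescaled kernels.

Conversely, assume~\eqref{eq:SH}. Let $g$ be the indicator function of a Borel subset of $\Rp\setminus B_8$. For $x\in B_2^+$ and $k\ge0$, put
\[
T(x):=\int_{\Rp}g(y)J(x,y)\dd y,\qquad T_k:=T(r_ke_1).
\]
The function $T$ is bounded. By~\eqref{K3}, it is comparable to $T_k$ on $B_2\cap\{r_k\le x_1\le2r_k\}$ and on $r_k\Sigma$. The function
\[
h(t):=\sum_{k\ge0}r_k^{2s}T_k\big(1-e^{-t/r_k}\big)
\]
is bounded, continuous and concave on $[0,\infty)$, smooth for $t>0$, and vanishes at $0$. Keeping only the term with $r_k\le x_1<2r_k$, we see that $T(x)\le Cx_1^{2-2s}\min_{[x_1,2x_1]}(-h'')$.

Proposition~\ref{prop:exist} provides a solution of $Lw=T$ in $B_2^+$ that vanishes in $\Rp\setminus B_2$ and satisfies $0\le w\le Ch(x_1)$. The antisymmetric extension $u$ of $w+g$ solves $Lu=0$ in $B_2^+$. By Lemma~\ref{lem:sum} and~\eqref{eq:SH},
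\[
\sum_{k\ge1}r_k^{2s-1}T_k\le C\sup_{B_1^+}\frac{u(x)}{x_1}\le Cu(e_1/2)\le C_1\sum_{k\ge0}r_k^{2s}T_k<\infty .
\]
The terms on the right with $k\ge1$ and $C_1r_k\le1/2$ can be absorbed on the left. The remaining terms are bounded by $CT_0$, by~\eqref{K3}. As $g$ was arbitrary,
\[
\sum_{k\ge0}r_k^{2s-1}J(r_ke_1,y)\le C_2J(e_1,y)\qquad\text{for a.e. }y\in\Rp\setminus B_8,
\]
where we may take $C_2>1$.

The same conclusion holds for all rescaled kernels. Fix $x\in\Rp$ and put $a_k:=r_k^{2s-1}J((r_kx_1,x'),y)$. Then, for a.e. $y\in\Rp\setminus B_{8x_1}(\bar x)$,
\[
S_i:=\sum_{k\ge i}a_k\le C_2a_i\qquad\text{for all }i\ge0.
\]
Hence $S_{i+1}\le(1-1/C_2)S_i$, and so $a_k\le C_2r_k^\gamma a_0$ for some $\gamma\in(0,s_0]$. This is~\eqref{K4} for $t=r_kx_1$ and these values of $y$.

Finally, suppose only that $|x-y|\ge2x_1$. Then $|y-\bar x|\ge x_1$, so the bound just proved applies at the point $(x_1/8,x')$. Moreover, by~\eqref{K3}, the quantity $J((t,x'),y)$ changes by a factor at most $\Lambda$ when $t\le x_1$ is replaced by any number in $[t/2,t]$. This gives~\eqref{K4} in general.
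\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
If \eqref{eq:H} holds and $u\not\equiv0$ in $B_1^+$, then $mx_1\le u\le Mx_1$ in $B_1^+$ for some $m,M>0$. Let $f:=m\,\omega(x_1)x_1^{1-2s}$. For this $f$, the series in Lemma~\ref{lem:sum} is at least $C^{-1}m\sum_k\omega(\rho r_k)$, which diverges.

If $c<0$, then $Lu\ge f$ in $B_1^+$, and Lemma~\ref{lem:sum} contradicts $u\le Mx_1$.

If $c>0$, let $w:=Mx_1-u\chi_{B_1}$, which is non-negative in $\Rp$. By~\eqref{eq:far} at scale $1/4$, there is $C_u<\infty$ such that $Lw\ge f-C_ux_1^{1-2s+\gamma}$ in $B_{1/4}^+$. Thus $L(w+C_u\psi_0)\ge f$ there, while $(w+C_u\psi_0)/x_1$ is bounded. This contradicts Lemma~\ref{lem:sum} at scale $1/4$.

For the existence statement, take $g=\chi_{\Rp\setminus B_8}$ in the proof of (i), and apply Proposition~\ref{prop:exist} with $b=c$. Then $u=w+g$ solves $Lu+cu=0$ in $B_2^+$. By~\eqref{eq:j}, Lemma~\ref{lem:kernel}(i) and~\eqref{K3}, the function $T$ is locally bounded away from zero. If $w$ vanished in $B_1^+$, testing from below with $\varphi=0$ would contradict $Lw+cw\ge T$.
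\end{proof}

\subsection{The model kernels}\label{sec:ex}

\begin{proof}[Proof of Corollary~\ref{cor:q}]
For the displayed kernel, $J=U^{-\mu}-V^{-\mu}$, where $\mu=(n+2s)/q$, $U=\sum_i|x_i-y_i|^q$, and
\[
V-U=(x_1+y_1)^q-|x_1-y_1|^q .
\]
The last quantity is comparable to $\min\{x_1,y_1\}\max\{x_1,y_1\}^{q-1}$. Since $U^{-\mu}-V^{-\mu}$ is comparable to $U^{-\mu}(V-U)/V$, the kernel $J$ is comparable to $J_q$.

Because $|x_*-y|$ is comparable to $|x-y|+x_1$, the kernel $J_q$ satisfies~\eqref{K3}. For $t<x_1\le|x-y|/2$, the ratio $J_q((t,x'),y)/J_q(x,y)$ is comparable to $H(t)/H(x_1)$, where
\[
H(t):=\min\{t,y_1\}\max\{t,y_1\}^{q-1}.
\]
We always have $H(t)/H(x_1)\le(t/x_1)^{\min\{1,q-1\}}$. If $y_1<t$, the ratio equals $(t/x_1)^{q-1}$, and such $y$ form a set of positive measure when $n\ge2$. So \eqref{K4} holds if and only if $q-1>1-2s$, and Theorem~\ref{thm:sharp}(i) applies.
\end{proof}

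For $q=2$ these computations hold in every dimension and are uniform in $s\in[s_0,1)$. They justify the statements about the fractional Laplacian in the introduction.

\appendix

\section{Existence of solutions}\label{app}

We assume only \eqref{K1} and \eqref{K2}. Constants may depend on $s$.

\begin{prop}\label{prop:exist}
Let $D:=B_2^+$, and let $b,f\ge0$ be Borel functions on $D$, with $b$ locally bounded. Let $h\ge0$ be bounded, continuous and concave on $[0,\infty)$ and of class $C^2$ in $(0,\infty)$, with $h(0)=0$. Suppose that
\[
f(x)\le x_1^{2-2s}\min_{[x_1,2x_1]}(-h'')\qquad\text{in }D.
\]

Then there is $w\in C(D)$, vanishing in $\Rp\setminus D$, such that $Lw+bw=f$ in $D$ and $0\le w\le Ch(x_1)$. The constant $C$ depends only on $n$, $s$ and $\Lambda$.
\end{prop}

\begin{proof}
\emph{Step 1: bounded kernels.} For $0<\e\le\delta/(2\Lambda)$, let $K_\e(x,z):=\min\{K(x,z),(\e x_1)^{-n-2s}\}$, and define $J_\e$ and $L_\e$ accordingly. The kernel $K_\e$ is even and agrees with $K$ for $|z|\ge\Lambda\e x_1$. Hence $0\le J_\e\le J$, the function $\kappa$ is unchanged, and $L_\e x_1=0$.

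The proof of Lemma~\ref{lem:convex}(i), restricted to $\delta x_1/2\le|y-x|\le\delta x_1$, gives $L_\e[Ch(x_1)]\ge f$. Start from $w^0=0$, and define $w^{i+1}:=0$ outside $D$ and
\[
w^{i+1}(x):=\frac{f(x)+\int_Dw^i(y)J_\e(x,y)\dd y}{\int_{\Rp}J_\e(x,y)\dd y+\kappa(x)+b(x)}\qquad\text{for }x\in D .
\]
This sequence is non-decreasing and bounded by $Ch(x_1)$. Its limit $w_\e$ is Borel and satisfies $L_\e w_\e+bw_\e=f$ at every point of $D$. After normalising, we may assume that $0\le w_\e\le1$.

\emph{Step 2: compactness.} Fix a compact set $Q\subset D$. In this step constants may depend on $Q$, $b$ and $f$. For $a\in Q$, let $O(r)$ be the oscillation of $w_\e$ in $B_r^+(a)$. We show that \eqref{eq:rec} holds with $\gamma=s_0$ for $C\e<r\le r_0$, where $r_0$ is small. We only use that $w_\e$ is bounded and that $L_\e w_\e$ is bounded in $B_{r_0}(a)$, so we are free to change the sign of $w_\e$.

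Thus, with $m:=\inf_{B_r(a)}w_\e$, we may assume that $w_\e-m\ge O(r)/2$ on at least half of $B_r(a)$. Let $\tau:=\inf_{B_{r/8}(a)}w_\e-m$, so that $O(r/8)\le O(r)-\tau$. We may assume that $\tau<O(r)/8$, and we take $\tau'\in(\tau,O(r)/8)$.

Let $\zeta(y):=\eta(2(y-a)/r)$, with $\eta$ as in Section~\ref{sec:bdry}, and let $g:=w_\e-m-\tau'\zeta$. The infimum of $g$ over $B_r(a)$ is negative, while $g\ge0$ in $B_r(a)\setminus B_{r/2}(a)$. Choose $x\in B_{r/2}(a)$ with $g(x)<0$ and
\[
\Big(g(x)-\inf_{B_r(a)}g\Big)\int_{\Rp}J_\e(x,y)\dd y\le1 .
\]
On half of $B_r(a)$ we have $g-g(x)\ge O(r)/4$. Also, $J_\e(x,\cdot)\ge C^{-1}r^{-n-2s}$ in $B_r(a)\setminus B_{\Lambda\e x_1}(x)$, by Lemma~\ref{lem:kernel}(i). Using the evenness of $K_\e$ for the term containing $\zeta$, we get
\[
\int_{B_r(a)}\big(w_\e(y)-w_\e(x)\big)J_\e(x,y)\dd y\ge r^{-2s}\big(C^{-1}O(r)-C\tau'\big)-1 .
\]
Since $w_\e(x)<m+\tau'$, the corresponding integral over $\Rp\setminus B_r(a)$ is at least $-Cr^{-2s}(\tau'+E(r))$. The sum of the two integrals is $\kappa(x)w_\e(x)-L_\e w_\e(x)\le C$. Letting $\tau'\to\tau$, we obtain $O(r)\le C(\tau+r^{2s}+E(r))$, and \eqref{eq:rec} follows.

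By Lemma~\ref{lem:iter}, $|w_\e(x)-w_\e(a)|\le C(|x-a|+\e)^\alpha$ for all $a\in Q$, $x\in D$ and small $\e$. By the Arzel\`a--Ascoli argument, along a sequence $\e\to0$ the functions $w_\e$ converge locally uniformly in $D$ to a continuous function $w$.

\emph{Step 3: the equation.} Let $\varphi$ touch $w$ from above at $x^0$ in a ball $N\Subset D$, and put $\tilde\varphi:=\varphi+\mu|x-x^0|^2$ with $\mu>0$. Choose $x^\e\in N$ at which $w_\e-\tilde\varphi$ is within $\e\big(1+\sup_{x\in N}\int J_\e(x,y)\dd y\big)^{-1}$ of its supremum over $N$. Then $x^\e\to x^0$ and $(w_\e-\tilde\varphi)(x^\e)\to0$. Using the choice of $x^\e$ inside $N$ and dominated convergence outside $N$, we find
\[
f(x^\e)-b(x^\e)w(x^\e)=L_\e w_\e(x^\e)+o(1)\ge L_\e w_{\tilde\varphi}(x^\e)-o(1)\ge Lw_\varphi(x^\e)-C\mu-o(1).
\]
The last inequality holds because $K-K_\e$ is even and supported in $\{|z|\le\Lambda\e x_1\}$. Since $\mu$ is arbitrary, $Lw+bw\le f$ in the sense of Definition~\ref{def:visc}. The opposite inequality is proved in the same way.
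\end{proof}

\begin{thebibliography}{CDPPV}

\bibitem[Bau]{Bau} P. Bauman, \emph{Positive solutions of elliptic equations in nondivergence form and their adjoints}, Ark. Mat. \textbf{22} (1984), 153--173.

\bibitem[CFMS]{CFMS} L. Caffarelli, E. Fabes, S. Mortola and S. Salsa, \emph{Boundary behavior of nonnegative solutions of elliptic operators in divergence form}, Indiana Univ. Math. J. \textbf{30} (1981), 621--640.

\bibitem[CS]{CS} L. Caffarelli and L. Silvestre, \emph{Regularity theory for fully nonlinear integro-differential equations}, Comm. Pure Appl. Math. \textbf{62} (2009), 597--638.

\bibitem[CKSV]{CKSV} S. Cho, P. Kim, R. Song and Z. Vondra\v cek, \emph{Markov processes with jump kernels decaying at the boundary}, arXiv:2403.00480.

\bibitem[CDPPV]{CDPPV} G. Ciraolo, S. Dipierro, G. Poggesi, L. Pollastro and E. Valdinoci, \emph{Symmetry and quantitative stability for the parallel surface fractional torsion problem}, Trans. Amer. Math. Soc. \textbf{376} (2023).

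\bibitem[DKTV]{DKTV} S. Dipierro, M. Kwa\'snicki, J. Thompson and E. Valdinoci, \emph{The nonlocal Harnack inequality for antisymmetric functions: an approach via Bochner's relation and harmonic analysis}, arXiv:2411.11272.

\bibitem[DTV]{DTV} S. Dipierro, J. Thompson and E. Valdinoci, \emph{On the Harnack inequality for antisymmetric $s$-harmonic functions}, arXiv:2204.01272.

\bibitem[JW]{JW} S. Jarohs and T. Weth, \emph{Symmetry via antisymmetric maximum principles in nonlocal problems of variable order}, arXiv:1406.6181.

\bibitem[KSV]{KSV} P. Kim, R. Song and Z. Vondra\v cek, \emph{Sharp two-sided Green function estimates for Dirichlet forms degenerate at the boundary}, arXiv:2011.00234.

\bibitem[Kry]{Kry} N. V. Krylov, \emph{Boundedly inhomogeneous elliptic and parabolic equations in a domain}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{47} (1983), 75--108.

\bibitem[RS16]{RS16} X. Ros-Oton and J. Serra, \emph{Boundary regularity for fully nonlinear integro-differential equations}, Duke Math. J. \textbf{165} (2016), 2079--2154.

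\bibitem[RS19]{RS19} X. Ros-Oton and J. Serra, \emph{The boundary Harnack principle for nonlocal elliptic operators in non-divergence form}, Potential Anal. \textbf{51} (2019), 315--331.

\bibitem[Sil]{Sil} L. Silvestre, \emph{H\"older estimates for solutions of integro-differential equations like the fractional Laplace}, Indiana Univ. Math. J. \textbf{55} (2006), 1155--1174.

\end{thebibliography}

\end{document}
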